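# A short proof of the dg affinity of DQ-modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petit proved that the category of cohomologically complete, graded quasi-coherent modules over a formal deformation algebroid on a smooth complex variety $X$ is the derived category of a dg algebra with bounded cohomology. We give a direct proof from textbook facts. It uses no existence theorem for generators, no recognition theorem for derived categories, no coherent DQ-modules and no completed direct sums. The dg algebra is explicit, and its cohomology lies in degrees $0,\dots,\dim X+1$.

## 1. The theorem

Let $X$ be a smooth complex algebraic variety with the Zariski topology. As usual, varieties are separated; §4 removes this assumption. Write $\mathcal O=\mathcal O_X$, and let $\mathsf D_{qc}(X)\subset\mathsf D(\mathcal O)$ consist of the complexes with quasi-coherent cohomology. All derived categories are unbounded.

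Let $\mathcal A$ be a formal deformation algebroid on $X$ [KS, P1]. Locally, $\mathcal A$ is an $\hbar$-adically complete sheaf of $\mathbb C[[\hbar]]$-algebras without $\hbar$-torsion, with $\mathcal A/\hbar\mathcal A=\mathcal O$. Its modules form a Grothendieck category.

The algebroid $\mathcal A/\hbar\mathcal A$ is globally equivalent to $\mathcal O$. Indeed, the obstruction lies in $H^2(X,\mathcal O^\times)$, which vanishes because invertible rational functions and divisors form a two-term flasque resolution of $\mathcal O^\times$. As in [P1], we fix such an equivalence. Thus **$\mathcal O$-modules are the $\mathcal A$-modules killed by $\hbar$**.

For $M\in\mathsf D(\mathcal A)$, let $\operatorname{gr}M=\mathbb C\otimes^L_{\mathbb C[[\hbar]]}M\in\mathsf D(\mathcal O)$ be the derived reduction modulo $\hbar$. As a complex of $\mathcal A$-modules, it is $\operatorname{Cone}(\hbar\colon M\to M)$. The categories of [P1] are defined as follows.

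* $M$ is *local* if $\operatorname{gr}M=0$. Equivalently, $\hbar$ acts invertibly on $M$, or $M\to M[\hbar^{-1}]$ is a quasi-isomorphism. These objects form the subcategory $\mathsf D(\mathcal A^{loc})$.
* $M$ is *cohomologically complete*, or simply *complete*, if $\operatorname{Hom}(E,M)=0$ for all local $E$.
* $\mathcal T\subset\mathsf D(\mathcal A)$ is the full subcategory of objects with $\operatorname{gr}M\in\mathsf D_{qc}(X)$.
* $\mathsf D_{qcc}(\mathcal A)$ is the full subcategory of complete objects of $\mathcal T$.

Since $\operatorname{gr}$ preserves triangles and direct sums, $\mathcal T$ is triangulated and closed under direct sums in $\mathsf D(\mathcal A)$. It contains every local object.

A *perfect generator* is a perfect complex $G$ on $X$ such that $\operatorname{Ext}^*_{\mathcal O}(G,F)=0$ implies $F=0$, for $F\in\mathsf D_{qc}(X)$. For a dg algebra $\Lambda$, we write $\mathsf D(\Lambda)$ for the derived category of right dg modules.

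**Theorem.** *The category $\mathsf D_{qcc}(\mathcal A)$ is triangle equivalent to $\mathsf D(\Lambda)$ for a dg algebra $\Lambda$ with bounded cohomology. More precisely:*

1. *$X$ has a perfect generator which is a finite direct sum of line bundles.*
2. *Let $G$ be any perfect generator. Let $J$ be a K-injective resolution of $G$ as a complex of $\mathcal A$-modules, and put $\Lambda=\operatorname{Hom}^\bullet_{\mathcal A}(J,J)$. Then*
$$\Phi=\operatorname{RHom}_{\mathcal A}(J,-)\colon\ \mathsf D_{qcc}(\mathcal A)\longrightarrow\mathsf D(\Lambda)$$
*is an equivalence sending $G$ to $\Lambda$. In particular, $\mathsf D_{qcc}(\mathcal A)$ has coproducts and $G$ is a compact generator of it.*
3. *$\Lambda$ has bounded cohomology. If $G$ is a vector bundle, then $H^n(\Lambda)=0$ unless $0\le n\le\dim X+1$.*

## 2. Previous work and what is new

The commutative version of the theorem is due to Bondal and Van den Bergh [BV]. The quantized version is the main theorem of Petit [P1, §3.4]. Petit's compact generator is applied in [P2], and Gepner and Petit [GP] develop the theory in linear ∞-categories. Lowen and Van den Bergh [LV] prove a related compact generation theorem for infinitesimal deformations. The simplest earlier proof of the theorem that I know is the one in [P1].

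That proof works inside $\mathsf D_{qcc}(\mathcal A)$, which is not closed under ordinary direct sums. It therefore constructs completed sums, proves compactness with respect to them, and then applies Keller's recognition theorem.

**What is new here is the proof.** We work in $\mathcal T$, where sums are the ordinary ones. A single formula, (3) below, shows that $\Phi$ preserves these sums, that its kernel consists of the local objects, and that $\Lambda$ is bounded. The equivalence then comes from the tensor–Hom adjunction and the definition of completeness. Coproducts and compactness in $\mathsf D_{qcc}(\mathcal A)$ become consequences of the theorem.

| Ingredient of [P1] | Replacement |
|---|---|
| The generator theorem of [BV], which rests on extending perfect complexes from open sets | An explicit bundle (Lemma 1) |
| The duality adjunction and the theory of complete modules from [KS] | One kernel and one inverse limit |
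| Construction of coproducts in $\mathsf D_{qcc}(\mathcal A)$ | Not needed |
| Compactness via coherent $\mathcal A$-modules and their finite free resolutions | Not needed |
| Frobenius models and Keller's recognition theorem | The tensor–Hom adjunction |

The argument also gives the range $[0,\dim X+1]$ and the extension in §4, which are not stated in [P1]. The other results of [P1], on the classification of compact objects and on affine varieties, are not needed for dg affinity and are not part of this comparison.

Several ideas are borrowed.

* Viewing $G$ as an $\mathcal A$-module, and using an adjunction to obtain generation and boundedness, is Petit's idea.
* Lemma 2 is a weak form of [KS, Proposition 2.3.6]. The cone in Step 4 is the completion of [KS, §1.5]. We prove what we need of both.
* Step 2 is Keller's dévissage [Ke]. Steps 3 and 4 adapt the Morita theory of Dwyer and Greenlees [DG] for complete modules over a ring; see also [Jø].
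* Lemma 1 combines a Koszul induction in the style of [BV] with the divisors used in Kleiman's theorem [Ha, Exercise III.6.8]. For quasi-projective varieties, generators that are sums of line bundles are well known [Or].

## 3. The proof

We use the following standard facts. None of them concerns deformations.

**(A)** If $W$ is an affine scheme and $F\in\mathsf D_{qc}(W)$, then $H^n(W,F)=\Gamma(W,\mathcal H^nF)$. By Mayer–Vietoris, $H^n(X,-)$ therefore commutes with direct sums on $\mathsf D_{qc}(X)$ [St, 06Z0, 08DZ]. Sheaves on $X$ have no cohomology in degrees above $\dim X$ [Ha, III.2.7].

**(B)** The complement of a dense affine open subset of a smooth variety is the support of an effective Cartier divisor [St, 0BCW].

**(C)** Every complex in a Grothendieck category has a quasi-isomorphism to a K-injective complex with injective terms [St, 079P]. Recall that $I$ is *K-injective* if $\operatorname{Hom}^\bullet(E,I)$ is acyclic for all acyclic $E$. Morphisms to such an $I$ in the derived category are homotopy classes of chain maps.

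**(D)** Every dg module over a dg algebra $\Lambda$ has a K-projective resolution. A strictly full triangulated subcategory of $\mathsf D(\Lambda)$ that contains $\Lambda$ and is closed under direct sums is all of $\mathsf D(\Lambda)$ [Ke, §§3.1, 4.2].

### 3.1. An explicit generator

Cover $X$ by dense affine open sets $U_1,\dots,U_m$. By (B), choose effective Cartier divisors $Z_i$ with $U_i=X\setminus Z_i$. Write $Z_S=\sum_{i\in S}Z_i$.

**Lemma 1.** *The following vector bundle is a perfect generator:*
$$G=\bigoplus_{S\subset\{1,\dots,m-1\}}\mathcal O(-Z_S).$$

*Proof.* Let $F\in\mathsf D_{qc}(X)$ satisfy $H^*(X,F(Z_S))=0$ for all these $S$. Using the canonical sections of the $\mathcal O(Z_i)$, put
$$F_0=F,\qquad F_i=\operatorname{Cone}\bigl(F_{i-1}\to F_{i-1}(Z_i)\bigr)\quad(1\le i\le m).$$
For $i<m$, the complex $F_i$ is an iterated cone of the complexes $F(Z_S)$, so $H^*(X,F_i)=0$. By induction, $F_i$ is acyclic on $U_1\cup\dots\cup U_i$, so $F_m=0$. It remains to show that $F_i=0$ implies $F_{i-1}=0$.

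Suppose $F_i=0$. Put $E=F_{i-1}$ and let $j\colon U_i\to X$ be the inclusion. Let $W$ be an affine open set on which $Z_i$ has an equation $f$. Then $f$ acts invertibly on $E|_W$. By (A), the restriction map
$$H^n(W,E)\longrightarrow H^n(W\cap U_i,E)=H^n(W,E)[f^{-1}]$$
is bijective. Such sets $W$ form a basis, so $E\cong Rj_*j^*E$. Hence $H^*(U_i,E)=H^*(X,E)=0$. As $U_i$ is affine, (A) gives $j^*E=0$, and so $E=0$. ∎

This proves part 1. For the standard cover of $\mathbb P^d$ and the coordinate hyperplanes, the summands are Beilinson's $\mathcal O,\dots,\mathcal O(-d)$.

### 3.2. The kernel of $\hbar$

**Lemma 2.** *There is a functor $r\colon\mathsf D(\mathcal A)\to\mathsf D(\mathcal O)$ with natural isomorphisms*
$$\operatorname{Ext}^n_{\mathcal A}(F,M)\cong\operatorname{Ext}^n_{\mathcal O}(F,rM)\qquad(F\in\mathsf D(\mathcal O)),\tag{1}$$
$$\mathcal H^n(rM)\cong\mathcal H^{n-1}(\operatorname{gr}M).\tag{2}$$

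*Proof.* By (C), represent $M$ by a K-injective complex $I$ with injective terms. Put $rM=\ker(\hbar\colon I\to I)$. This is a complex of $\mathcal O$-modules. The construction respects chain maps and homotopies, so it defines a functor.

For any complex $F$ of $\mathcal O$-modules,
$$\operatorname{Hom}^\bullet_{\mathcal A}(F,I)=\operatorname{Hom}^\bullet_{\mathcal O}(F,rM).$$
Taking $F$ acyclic shows that $rM$ is K-injective over $\mathcal O$. Taking cohomology for arbitrary $F$ then gives (1).

Next, $\hbar$ is surjective on each $I^n$. To see this, choose an epimorphism $p\colon Q\to I^n$ where $Q$ has no $\hbar$-torsion. For instance, take a sum of extensions by zero of free modules on open sets where $\mathcal A$ is a sheaf of rings. Since $I^n$ is injective, $p$ extends along the monomorphism $\hbar\colon Q\to Q$. Thus $p=q\hbar=\hbar q$ for some $q\colon Q\to I^n$, which proves surjectivity.

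The sequence $0\to rM\to I\xrightarrow{\hbar}I\to0$ is therefore exact. So the natural map $rM\to\operatorname{Cone}(\hbar\colon I\to I)[-1]$ is a quasi-isomorphism, which gives (2). ∎

### 3.3. The equivalence

Let $G$, $J$ and $\Lambda$ be as in part 2. Define $\Phi$ on all of $\mathsf D(\mathcal A)$ by $\Phi M=\operatorname{Hom}^\bullet_{\mathcal A}(J,I)$, where $I$ is a K-injective resolution of $M$ and $\Lambda$ acts by precomposition. Then $\Phi G=\Lambda$. Since $G$ is perfect, (1) gives
$$H^n(\Phi M)\cong\operatorname{Ext}^n_{\mathcal O}(G,rM)\cong H^n\bigl(X,G^\vee\otimes^L_{\mathcal O}rM\bigr),\tag{3}$$
naturally in $M$.

**Step 1. Consequences of (3).** By (2), the functor $r$ preserves direct sums, maps $\mathcal T$ into $\mathsf D_{qc}(X)$, and kills exactly the local objects. Hence (3), together with (A) and the generating property of $G$, gives:

* **(a)** $\Phi$ preserves direct sums of objects of $\mathcal T$.
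* **(b)** For $M\in\mathcal T$, we have $\Phi M=0$ if and only if $M$ is local.

Since $\hbar$ is zero on the complex $G$, its cone is $G\oplus G[1]$. So $G\in\mathcal T$, and
$$\mathcal H^n(rG)\cong\mathcal H^nG\oplus\mathcal H^{n-1}G.$$
Thus $G^\vee\otimes^L rG$ has bounded cohomology, concentrated in degrees $0$ and $1$ if $G$ is a vector bundle. Formula (3) with $M=G$ and the vanishing in (A) now prove part 3.

Moreover, $G$ is complete: for local $E$, the element $\hbar$ acts on $\operatorname{Hom}(E,G)$ both invertibly and by zero. So $G\in\mathsf D_{qcc}(\mathcal A)$.

**Step 2. A left adjoint.** For $V\in\mathsf D(\Lambda)$ with K-projective resolution $P$, put $LV=P\otimes_\Lambda J$. This is a complex of $\mathcal A$-modules, because $\Lambda$ acts on $J$ by $\mathcal A$-linear maps. The identity
$$\operatorname{Hom}^\bullet_{\mathcal A}(P\otimes_\Lambda J,I)=\operatorname{Hom}^\bullet_\Lambda\bigl(P,\operatorname{Hom}^\bullet_{\mathcal A}(J,I)\bigr)$$
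shows that the triangulated functor $L\colon\mathsf D(\Lambda)\to\mathsf D(\mathcal A)$ is left adjoint to $\Phi$. In particular, $L$ preserves direct sums. We claim that for every $V$,
$$LV\in\mathcal T\quad\text{and the unit }V\to\Phi LV\text{ is an isomorphism.}\tag{4}$$
This holds for $V=\Lambda$, since $L\Lambda=J\cong G$ and the unit is the identity of $\Lambda$. The objects satisfying (4) form a triangulated subcategory, which is closed under direct sums by (a). By (D), the claim follows.

**Step 3. Full faithfulness.** Let $M,N\in\mathsf D_{qcc}(\mathcal A)$, and let $\varepsilon\colon L\Phi M\to M$ be the counit. By (4), its cone lies in $\mathcal T$. The map $\Phi\varepsilon$ is left inverse to the unit at $\Phi M$, so it is invertible by (4). By (b), the cone of $\varepsilon$ is local. Since $N$ is complete, precomposition with $\varepsilon$ is a bijection
$$\operatorname{Hom}(M,N)\xrightarrow{\ \sim\ }\operatorname{Hom}(L\Phi M,N)\cong\operatorname{Hom}(\Phi M,\Phi N).$$
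The composite is the map induced by $\Phi$.

**Step 4. Essential surjectivity.** Let $V\in\mathsf D(\Lambda)$, and let $I$ be a K-injective resolution of $LV$. By (4), $I\in\mathcal T$ and $\Phi I\cong V$. Form the termwise inverse limit, and the cone of its projection to the first term:
$$I'=\varprojlim\bigl(I\xleftarrow{\hbar}I\xleftarrow{\hbar}\cdots\bigr),\qquad N=\operatorname{Cone}(I'\to I).$$
Multiplication by $\hbar$ on $I'$ has the inverse $(x_0,x_1,\dots)\mapsto(x_1,x_2,\dots)$. So $I'$ is local. Therefore $N\in\mathcal T$, and (b) gives $\Phi N\cong\Phi I\cong V$.

It remains to check that $N$ is complete. For any complex $E$ we have $E[\hbar^{-1}]=\varinjlim(E\xrightarrow{\hbar}E\xrightarrow{\hbar}\cdots)$, so
$$\operatorname{Hom}^\bullet_{\mathcal A}(E,I')=\operatorname{Hom}^\bullet_{\mathcal A}(E[\hbar^{-1}],I).$$
Under this identity, the projection $I'\to I$ corresponds to restriction along $E\to E[\hbar^{-1}]$. If $E$ is acyclic, so is $E[\hbar^{-1}]$; hence $I'$ is K-injective. If $E$ is local, then $E\to E[\hbar^{-1}]$ is a quasi-isomorphism; hence $\operatorname{Ext}^n_{\mathcal A}(E,I')\to\operatorname{Ext}^n_{\mathcal A}(E,I)$ is bijective for all $n$. Thus $\operatorname{Hom}(E,N)=0$ for every local $E$, and $N\in\mathsf D_{qcc}(\mathcal A)$.

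So $\Phi$ is an equivalence sending $G$ to $\Lambda$. The last assertion of part 2 follows because $\mathsf D(\Lambda)$ has coproducts and has $\Lambda$ as a compact generator. This proves the theorem. ∎

## 4. The hypotheses actually used

The proof never uses the $\hbar$-adic completeness or the coherence of $\mathcal A$. Smoothness and separatedness are used only for Lemma 1 and for the identification of $\mathcal A/\hbar\mathcal A$ with $\mathcal O$, and the latter does not need separatedness.

Now let $X$ be any quasi-compact, quasi-separated $\mathbb C$-scheme. Let $\mathcal A$ be a $\mathbb C[[\hbar]]$-algebroid on $X$ without $\hbar$-torsion, equipped with an equivalence $\mathcal A/\hbar\mathcal A\simeq\mathcal O_X$. By Mayer–Vietoris, cohomology still commutes with direct sums on $\mathsf D_{qc}(X)$, and the cohomology of quasi-coherent sheaves vanishes above a fixed degree. With that degree in place of $\dim X$, §§3.2–3.3 apply unchanged to any perfect generator.

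Every quasi-compact, quasi-separated scheme has a perfect generator [BV, Theorem 3.1.1]. With this one additional input, $\mathsf D_{qcc}(\mathcal A)$ is the derived category of a dg algebra with bounded cohomology in this generality too.
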